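# Phase diagrams of geodesic flows in pinched negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible sets of inverse temperatures at which a bounded Hölder potential for a geodesic flow in pinched negative curvature has an equilibrium state: they are exactly the $F_\sigma$ subsets of $\mathbb R$. Each of them occurs on a finite-area surface. Each also occurs for the geometric potential of a geometrically finite manifold, in every dimension at least three. We also prescribe the pressure function. In contrast, on finite-volume manifolds and on geometrically finite surfaces the geometric potential has at most four phase transitions, and this bound is sharp.

## 1. Introduction

A *pinched manifold* is a complete Riemannian manifold $M=\widetilde M/\Gamma$ with $\Gamma$ non-elementary, sectional curvatures between two negative constants, and bounded first derivative of the curvature. A *potential* is a bounded function $F:T^1M\to\mathbb R$ whose lift to $T^1\widetilde M$ is Hölder. Its pressure function is
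$$P(t)=\sup_\mu\Big(h_\mu+t\int F\,d\mu\Big),$$
where $\mu$ ranges over the probability measures invariant under the geodesic flow. Let $\mathcal E=\mathcal E(F)$ be the set of $t$ for which the supremum is attained, that is, for which $tF$ has an equilibrium state.

Following Velozo [V], we call $t_0$ a *phase transition* if, for some $\varepsilon>0$, one of the intervals $(t_0-\varepsilon,t_0)$, $(t_0,t_0+\varepsilon)$ lies in $\mathcal E$ and the other is disjoint from $\mathcal E$.

The *geometric potential* is $F^{su}=-\operatorname{tr}U$, where $U(v)>0$ is the second fundamental form of the unstable horosphere of $v$. It is a potential [PPS, Ch. 7]. The other usual normalizations differ from it by a coboundary.

### Previous results

Phase transitions for geodesic flows were constructed by symbolic methods by Iommi–Jordan [IJ] and Iommi–Riquelme–Velozo [IRV]. Velozo [V] constructed geometrically finite manifolds of infinite volume on which $\mathcal E(F)$ is a half-line, both for a non-negative Hölder potential and for $F^{su}$. He also described Hölder potentials with two transitions. Riquelme–Velozo [RV] showed that a positive potential vanishing at infinity on a geometrically finite manifold has at most one. General existence criteria are given in [DOP, PPS, GST], and finite-volume manifolds without a measure of maximal entropy are constructed in [DPPS2]. I know of no earlier example on a pinched manifold with more than two phase transitions.

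More is known for symbolic systems. Infinitely many transitions occur for countable Markov shifts (Sarig [S]) and their suspensions [IJ]. Kucherenko–Quas [KQ] prescribe the pressure function on a half-line, for continuous potentials on compact shifts.

### New results

In Theorems A and B, $N\ge3$ is any integer, and $S$ is any orientable surface of finite type with at least one puncture and $\chi(S)<0$.

**Theorem A.** *For $E\subset\mathbb R$ the following are equivalent.*

1. *$E$ is a countable union of closed sets.*
2. *$E=\mathcal E(F)$ for some potential on some pinched manifold.*
3. *$E=\mathcal E(F)$ for a pinched finite-area metric on $S$ and a smooth Lipschitz potential $F:T^1S\to[1,3]$.*
4. *$E=\mathcal E(F^{su})$ for a geometrically finite pinched $N$-manifold with one cusp.*

*In (3) and (4) one can also arrange that the potential is strongly positively recurrent exactly for $t$ in the interior of $E$.*

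For example, there is a geometrically finite 3-manifold on which $tF^{su}$ has an equilibrium state if and only if $t$ is rational. The phase diagrams in the main theorems of [V] are the case of a half-line.

**Corollary.** *A set $D\subset\mathbb R$ is the set of phase transitions of some potential if and only if all its points are isolated. Every such set occurs in the settings (3) and (4).*

Every pressure function is convex and Lipschitz, and its supporting lines have non-negative intercepts (values at $t=0$). The next theorem is a converse, up to the borderline case where the intercepts have infimum $0$.

**Theorem B.** *Let $Q:\mathbb R\to\mathbb R$ be convex and Lipschitz, and suppose the intercepts of its supporting lines have positive infimum. Then $Q$ is the pressure function of a smooth Lipschitz potential for a pinched finite-area metric on $S$. For some constant $c$, the function $Q(t)-ct$ is the pressure function of $F^{su}$ on a geometrically finite pinched $N$-manifold.*

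In particular, any countable set $\{d_n\}$ is the exact set of points of non-differentiability of such a pressure function. Take $Q(t)=2+\sum c_n|t-d_n|$ with $c_n>0$ and $\sum c_n(1+|d_n|)\le1$.

The last theorem shows that Theorem A(4) requires both infinite volume and $N\geq 3$, and that Theorem A(3) requires variable curvature.

**Theorem C.**

1. *If $M$ is a pinched manifold of finite volume, or a geometrically finite pinched surface, then $\mathbb R\setminus\mathcal E(F^{su})$ is a union of at most two intervals. Hence $F^{su}$ has at most four phase transitions.*
2. *If $M$ is a geometrically finite hyperbolic $n$-manifold and $F$ is any potential, then $\mathbb R\setminus\mathcal E(F)$ is a union of at most $2(n-1)$ intervals.*
3. *For every $\varepsilon>0$ there is a pinched finite-area surface with curvature in $[-1-\varepsilon,-1+\varepsilon]$ which has a measure of maximal entropy and on which $F^{su}$ has exactly four phase transitions.*

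Warping a cusp to control a parabolic Poincaré series is an idea of Dal'Bo–Otal–Peigné [DOP]. Pushing the modification deep into the cusp to obtain convergence appears in [Pe, DPPS2]. Building a pressure function from its supporting lines is in the spirit of [KQ]. The main new ingredients here are a criterion in terms of truncated pressures (Proposition 6) and an induction that makes the cusp follow secant lines of the pressure function constructed so far (Section 5).

## 2. Background and the necessity of the $F_\sigma$ condition

Fix $o\in\widetilde M$. For $\gamma\in\Gamma$ and $A\subset\Gamma$ put
$$|\gamma|=d(o,\gamma o),\qquad F(\gamma)=\int_o^{\gamma o}F,\qquad w_{t,s}(\gamma)=e^{tF(\gamma)-s|\gamma|},\qquad Z(A;t,s)=\sum_{\gamma\in A}w_{t,s}(\gamma).$$

Let $C_{G,\xi}(x,y)=\lim_{z\to\xi}\big(\int_y^zG-\int_x^zG\big)$. This cocycle is continuous in $(\xi,x,y)$ and linear in $G$. A *Patterson measure* for $G$ is a probability measure $\sigma$ on $\partial\widetilde M$ with
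$$\frac{d\gamma_*\sigma}{d\sigma}(\xi)=e^{-C_{G,\xi}(\gamma o,o)}\qquad(\gamma\in\Gamma).$$
Let $\iota v=-v$, let $G=tF-P(t)$, and let $\sigma^+,\sigma^-$ be Patterson measures for $G$ and $G\circ\iota$. The associated *Gibbs measure* of $tF$ is the measure on $T^1M$ induced by
$$e^{C_{G\circ\iota,v_-}(o,\pi v)+C_{G,v_+}(o,\pi v)}\,d\sigma^-(v_-)\,d\sigma^+(v_+)\,d\tau$$
in Hopf coordinates.

We use the following known results.

**(B1)** [PPS, Thm. 6.1 and Ch. 5] The abscissa of convergence of $Z(\Gamma;t,\cdot)$ is $P(t)$. We have $t\in\mathcal E$ if and only if $tF$ has a finite Gibbs measure. In that case its normalization is the unique equilibrium state, and $Z(\Gamma;t,P(t))=\infty$.

**(B2)** [DOP; PPS, Thm. 8.3, Cor. 8.6; RV, Thm. 2.12] Let $M$ be geometrically finite. Let $\Pi$ be the union of representatives $\Pi_i$ of the finitely many conjugacy classes of maximal parabolic subgroups. Let $P_\infty(t)\le P(t)$ be the abscissa of convergence of $Z(\Pi;t,\cdot)$.

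- We have $t\in\mathcal E$ if and only if $Z(\Gamma;t,P(t))=\infty$ and $\sum_{p\in\Pi}|p|\,w_{t,P(t)}(p)<\infty$.
- If $P(t)>P_\infty(t)$, then $t\in\mathcal E$. In this case $tF$ is called *strongly positively recurrent* (SPR).
- If $Z(\Pi;t,P_\infty(t))=\infty$, then $P(t)>P_\infty(t)$.

**(B3)** [PPS, Lemma 3.2] Moving $x$ and $y$ by at most $D$ changes $\int_x^yF$ by a bounded amount. The bound depends only on $D$, the curvature bounds, $\|F\|_\infty$ and the Hölder constants of $F$.

**(B4)** [PPS, §3.8] Let $v\in T^1\widetilde M$ lift a periodic vector. A lifted Gibbs measure of $tF$ gives the dynamical ball of length $T$ and large fixed radius about $v$ a mass comparable to $\exp\int_0^T(tF(g_\tau v)-P(t))\,d\tau$, uniformly for large $T$.

**(B5)** [RV, Thm. 1.1] On a geometrically finite manifold, entropy is upper semicontinuous along sequences of invariant probability measures that converge to a probability measure.

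**Lemma 1.** *For every potential on a pinched manifold, $\mathcal E$ is an $F_\sigma$ set.*

*Proof.* Let $E_n$ be the set of $t$ for which $tF$ has a Gibbs measure, normalized as above, of mass at most $n$. By (B1), $\mathcal E=\bigcup E_n$.

Let $t_j\in E_n$ tend to $t$. Pass to a subsequence along which the corresponding probability measures $\sigma_j^\pm$ converge. Since $P$ is continuous, the cocycles converge locally uniformly. So the limits are Patterson measures for the parameter $t$, and the Gibbs measures converge vaguely to the associated Gibbs measure. Mass is lower semicontinuous under vague convergence, so $t\in E_n$. ∎

**Lemma 2.** *If $P$ is affine near a point $t\in\mathcal E$, then $P$ is affine on $\mathbb R$ and $\mathcal E=\mathbb R$.*

*Proof.* Let $\mu$ be the equilibrium state at $t$. The line $t'\mapsto h_\mu+t'\int F\,d\mu$ supports $P$ at $t$, so it equals $P$ near $t$. Thus $\mu$ is also the equilibrium state at some $t'\ne t$.

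Compare (B4) for $t$ and $t'$ and let $T\to\infty$. This shows that $F$ has average $\beta=(P(t)-P(t'))/(t-t')$ on every periodic orbit. By the closing lemma and the ergodic theorem, $F$ has integral $\beta$ for every ergodic probability measure, hence for every invariant one. So $P(t'')=P(0)+\beta t''$ for all $t''$, and $\mu$ is an equilibrium state for all $t''$. ∎

## 3. Cusps with a prescribed profile

### Families

We identify a *line* $\ell(t)=\alpha+\beta t$ with the point $(\alpha,\beta)$. Fix a compact convex set $\mathcal L\subset\{\alpha>0\}$ of lines and a line $\ell_*=(\alpha_*,\beta_*)\in\mathcal L$.

Fix also an orientable pinched surface $(S,g_*)$ that is the union of a compact core $S_0$ and finitely many cusps $[0,\infty)\times\mathbb R/\mathbb Z$, each with metric $dr^2+c^2e^{-4\alpha_*r}d\theta^2$. Extend the *height* $r$ by $0$ on $S_0$. It is 1-Lipschitz. Take $o$ above $S_0$.

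A *profile* is a smooth path $r\mapsto\ell_r=(\alpha(r),\beta(r))\in\mathcal L$, $r\geq 0$, that equals $\ell_*$ on $[0,1]$ and whose derivatives of orders $1$ to $4$ are bounded by a small fixed $\varepsilon_0>0$. Given a profile, put
$$\lambda=2\alpha,\qquad T(r)=c\exp\Big(-\int_0^r\lambda\Big),$$
and give every cusp the metric $dr^2+T(r)^2d\theta^2$. Write $-\kappa_1$ for the curvature of the resulting metric on $S$. In the cusps, $\kappa_1=\lambda^2-\lambda'$. For small $\varepsilon_0$ these metrics are uniformly pinched, and they have finite area.

For a Lipschitz function $\kappa:S\to[a^2,b^2]$ with $a>0$, let $u[\kappa]:T^1S\to[a,b]$ be the unique solution with values in $[a,b]$ of the Riccati equation $\dot u+u^2=\kappa$ along geodesics. Solutions $u,\bar u$ with right-hand sides $\kappa,\bar\kappa$ satisfy
$$\tfrac{d}{d\tau}(u-\bar u)=-(u+\bar u)(u-\bar u)+(\kappa-\bar\kappa).\tag{1}$$
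Hence
$$|u(v)-u(v')|\le\int_0^\infty e^{-2a\tau}\,|\kappa(\pi g_{-\tau}v)-\kappa(\pi g_{-\tau}v')|\,d\tau .$$
Geodesics separate at most exponentially, so $u[\kappa]$ is Hölder. The constants depend only on $a$, $b$, the Lipschitz constant of $\kappa$ and the curvature bounds.

A *family* consists of the fixed data above together with one of the following rules, which assigns a potential to each profile.

- **Type I.** $F=\beta(r)+\Phi$, where $\Phi$ is a fixed smooth function on $T^1S$ supported over the interior of $S_0$.
- **Type II.** Here $\mathcal L\subset\{-\beta-2\alpha>0\}$ and $F=-u[\kappa_1]-u[\kappa_2]$. The smooth positive function $\kappa_2$ is fixed on $S_0$. In the cusps it equals $\nu^2-\nu'$, where $\nu=-\beta-2\alpha$.
- **Type III.** Here $\mathcal L\subset\{\beta=-2\alpha\}$ and $F=-u[\kappa_1]=F^{su}$.

In a given family the potentials are uniformly bounded and uniformly Hölder. We write $P^*$ for the pressure function of the constant profile $\ell_*$.

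**Constants.** Unless stated otherwise, $C$ and $O(1)$ depend only on the family. The letter $K$ denotes a quantity of the form $e^{C(1+|t|+|s|)}$. Both may change from line to line.

### Basic estimates

Along a vertical segment between heights $0$ and $h$, traversed in either direction,
$$\int F=\int_0^h\beta(r)\,dr+O(1).\tag{2}$$
This is clear in type I. For the other types, let $\kappa=\nu^2-\nu'$ and $u=u[\kappa]$. Going down, $\nu$ solves the Riccati equation, so $\int(u-\nu)=O(1)$ by (1). Going up, $(\log(u+\nu))'=\nu-u$, which gives the same conclusion. The same argument applies with $\lambda$ in place of $\nu$.

By (B3) we have the following *cutting principle*. Let $\gamma=\gamma_1\cdots\gamma_j$, and suppose the points $\gamma_1\cdots\gamma_io$ lie within $C$ of points that occur in order along $[o,\gamma o]$. Then
$$K^{-j}\prod_iw_{t,s}(\gamma_i)\le w_{t,s}(\gamma)\le K^j\prod_iw_{t,s}(\gamma_i).\tag{3}$$

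Let $\Gamma_H$ be the set of $\gamma$ such that $r\le H$ on $[o,\gamma o]$. The *truncated pressure* $P_H(t)$ is the abscissa of convergence of $Z(\Gamma_H;t,\cdot)$. It is non-decreasing in $H$.

Suppose two profiles $\ell,\bar\ell$ agree on $[0,H]$. A geodesic segment in $\{r\le H\}$ for one metric is then a geodesic segment for the other. So the two profiles have the same set $\Gamma_H$, with the same lengths. The values $F(\gamma)$ for $\gamma\in\Gamma_H$ are equal in type I, and differ by $O(1)$ in types II and III by (1). Therefore
$$Z(\Gamma_H;t,s)\le K\,\bar Z(\Gamma_H;t,s),\qquad P_H=\bar P_H.\tag{4}$$

An *excursion* is a geodesic segment in $\widetilde S$ with $r=0$ at its endpoints and $r>0$ in between. Its height is the maximum of $r$ on it. Write $\Pi_i=\langle p_i\rangle$. Define $\tau(p_i^n)\geq 0$ by $\int_0^{\tau(p_i^n)}\lambda=\log|n|$ for $n\neq0$, and put $\tau(1)=0$. Finally put
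$$\Pi(h)=\{p\in\Pi:h\le\tau(p)<h+1\},\qquad \omega(h;t,s)=\exp\Big(2\int_0^h(\ell_r(t)-s)\,dr\Big).$$
Sums over $h$ are over non-negative integers.

**Lemma 3.**

1. *For $p\in\Pi$ we have $|p|=2\tau(p)+O(1)$.*
2. *The endpoints of an excursion of height $h$ lie within $C$ of $\gamma o$ and $\gamma po$, for some $\gamma\in\Gamma$ and some $p\in\Pi$ with $\tau(p)=h+O(1)$.*
3. *$Z(\Pi(h);t,s)\le K\omega(h;t,s)$ for all $h$, and $Z(\Pi(h);t,s)\ge K^{-1}\omega(h;t,s)$ for $h\ge C$. In particular,*
$$P_\infty(t)=\limsup_{h\to\infty}\frac1h\int_0^h\ell_r(t)\,dr.\tag{5}$$

*Proof.* Consider an excursion of height $h$ and put $y=T(h)/T(r)$. By Clairaut's relation, its length and its displacement in $\theta$ are
$$2\int_0^h\frac{dr}{\sqrt{1-y^2}}\qquad\text{and}\qquad\frac2{T(h)}\int_0^h\frac{y^2\,dr}{\sqrt{1-y^2}}.$$
We have $e^{-C(h-r)}\le y\le e^{-(h-r)/C}$. So the length is $2h+O(1)$. The displacement is at most $C/T(h)$, and it is at least $1/(CT(h))$ when $h\ge1$.

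It follows that the top of the excursion is within $C$ of the point at height $h$ vertically above either endpoint. By (B3) and (2), the integral of $F$ over the excursion is $2\int_0^h\beta+O(1)$.

Now fix $o_i$ on the horocycle $\{r=0\}$ preserved by $\Pi_i$. The segment $[o_i,p_i^no_i]$ is an excursion with displacement $|n|$, so its height is $\tau(p_i^n)+O(1)$. This gives (1), and also $F(p)=2\int_0^{\tau(p)}\beta+O(1)$.

The group $\Pi_i$ acts cocompactly on that horocycle. So the endpoints of any excursion are within $C$ of some $\gamma o$ and $\gamma po$, and comparing lengths gives (2).

Finally, $\#\Pi(h)\le C\exp(2\int_0^h\alpha)$, with a matching lower bound for $h\ge C$. This gives (3). ∎

## 4. Truncated pressure and equilibrium states

**Lemma 4.** *Fix a profile, and allow the constants to depend on it.*

1. *$P_H\to P$ locally uniformly as $H\to\infty$.*
2. *$\omega(h;t,P(t))\le e^{C(1+|t|)}$ for all $h$ and $t$.*
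3. *$Z(\Gamma;t,P(t)+\varepsilon)\le e^{C(1+|t|)}/(1-e^{-\varepsilon})$ for all $t$ and all $\varepsilon>0$.*

*Proof.* We use the standard supermultiplicativity argument, keeping track of heights.

Take three hyperbolic elements of $\Gamma$ with pairwise disjoint fixed point sets, and let $\sigma_1,\sigma_2,\sigma_3$ be high powers of them. Seen from $o$, the points $\sigma_io$ make pairwise angles at least $2\theta$, and so do the points $\sigma_i^{-1}o$. Here $\theta>0$ does not depend on the power. So for any $\gamma,\gamma'\ne1$ there is $\sigma\in\{\sigma_1,\sigma_2,\sigma_3\}$ such that the broken geodesic $o,\gamma o,\gamma\sigma o,\gamma\sigma\gamma'o$ has both angles at least $\theta$. Indeed, each angle excludes at most one choice.

Let $A_n=\{\gamma:n\le|\gamma|<n+1\}$ with $n$ large. Given $\gamma_1,\dots,\gamma_j\in A_n$, insert such a connector between consecutive terms, and call the product $g$. A broken geodesic with angles at least $\theta$ and long enough sides stays within $C$ of the geodesic joining its ends, and its vertices occur in order along that geodesic. Hence $g\in\Gamma_{n+C}$, and (3) applies.

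Given $g$, we can recover the factors one after another. There are at most $C$ choices for each, since each new vertex lies in a prescribed ball of radius $C$. Thus
$$Z(\Gamma_{n+C};t,s)\ge\big(Z(A_n;t,s)/K\big)^j\qquad\text{for all }j.$$

Put $\bar P=\sup_HP_H(t)$. The set $\Gamma_H$ is infinite for large $H$, so $-|t|\|F\|_\infty\le\bar P\le P(t)\le C(1+|t|)$. For $s>\bar P$ the left side above is finite, so $Z(A_n;t,s)\le K$. Letting $s\downarrow\bar P$ gives
$$Z(A_n;t,\bar P)\le e^{C(1+|t|)}.$$
After enlarging $C$, this holds for all $n$.

Summing over $n$ shows that $\bar P=P(t)$ and proves (3). For large $H$ the functions $P_H$ are $\|F\|_\infty$-Lipschitz, so (1) follows. Each $\Pi(h)$ lies in a bounded number of the sets $A_n$, so Lemma 3 gives (2). ∎

**Lemma 5.** *There are $C$ and $K$, independent of the profile, such that for $H\ge C$,*
$$K\,Z(\Gamma_H;t,s)\sum_{h\ge H-C}\omega(h;t,s)<1\quad\Longrightarrow\quad Z(\Gamma;t,s)<\infty.$$

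*Proof.* Cut $[o,\gamma o]$ at the endpoints of its excursions of height greater than $H-C_1$. By Lemma 3(2), this gives a factorization
$$\gamma=\gamma_0q_1\gamma_1\cdots q_j\gamma_j,\qquad q_i\in\Pi,\quad\tau(q_i)\ge H-C_1-C,$$
to which (3) applies.

By convexity of the distance, a translate of $[o,\gamma_io]$ lies within $C$ of a segment on which $r\le H-C_1$. So $\gamma_i\in\Gamma_H$ if $C_1$ is a large enough constant. By Lemma 3(3),
$$Z(\Gamma;t,s)\le\sum_{j\ge0}\big(KZ(\Gamma_H;t,s)\big)^{j+1}\Big(\sum_{h\ge H-C}\omega(h;t,s)\Big)^j.\qquad∎$$

**Proposition 6.** *Fix a profile and $t\in\mathbb R$.*

1. *If $t\in\mathcal E$, then $Z(\Gamma_H;t,P(t))/H\to\infty$ as $H\to\infty$.*
2. *If $\sum_{h\ge h_0}h\,\omega(h;t,P_h(t))<\infty$ for some $h_0$, then $t\in\mathcal E$.*

*Proof.* (1) By (B2) and Lemma 3, $\sum_h h\,\omega(h;t,P(t))<\infty$. Hence $\sum_{h\ge H-C}\omega(h;t,P(t))=o(1/H)$. Since $Z(\Gamma;t,P(t))=\infty$, the inequality in Lemma 5 fails at $s=P(t)$ for all large $H$. The claim follows.

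(2) Since $P_h\le P$, Lemma 3 shows that the parabolic series in (B2) converges. It remains to prove that $Z(\Gamma;t,P(t))=\infty$. Below, $s$ stays in a bounded set, so $K$ is a constant.

Fix a large $L$ and let $\gamma\in\Gamma_H$. Starting from $o$, cut $[o,\gamma o]$ repeatedly at the first point of height $0$ at distance at least $L$ from the previous cut. Apart from a final piece of length less than $L$, each piece is a segment of length at most $L$ followed by at most one excursion.

Replace the cut points by orbit points within distance $C$. This writes $\gamma=\gamma_1\cdots\gamma_j\gamma'$, where $|\gamma'|\le L+C$ and each $\gamma_i$ lies in the finite set
$$\mathcal A_H=\{xpy:\ |xpy|\ge L-C,\ \ |x|,|y|\le L+C,\ \ p\in\Pi,\ \ \tau(p)\le H+C\}.$$
By (3), $Z(\Gamma_H;t,s)<\infty$ whenever $KZ(\mathcal A_H;t,s)<1$, and $K$ does not depend on $L$ or $H$. Since $\mathcal A_H$ is finite, this condition is open in $s$. It must therefore fail at the abscissa of convergence:
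$$K\,Z(\mathcal A_H;t,P_H(t))\ge1\qquad\text{for all large }H.\tag{6}$$

Consider the terms of this sum with $\tau(p)\ge h_1$. By (B3) and Lemma 3, they contribute at most
$$C_L\sum_{h_1\le h\le H+C}\omega(h;t,P_H(t))\le C_L'\sum_{h\ge h_1-C}\omega(h;t,P_h(t)),$$
where $C_L,C_L'$ do not depend on $H$ or $h_1$. Here we shifted $h$ by a bounded integer and used $P_h\le P_H$ for $h\le H$. By hypothesis, the right side tends to $0$ as $h_1\to\infty$.

The remaining terms come from a finite set that does not depend on $H$, and $P_H(t)\to P(t)$. Letting $H\to\infty$ and then $h_1\to\infty$ in (6), we get
$$K\,Z(\{\gamma:|\gamma|\ge L-C\};t,P(t))\ge1.$$
This holds for every large $L$, so $Z(\Gamma;t,P(t))=\infty$. ∎

The next lemma controls a modification of the profile made far out in the cusps, for all $t$ at once.

**Lemma 7.** *Let $\ell^0$ be a profile equal to $\ell_*$ for large $r$, with pressure function $P^0$, and let $\varepsilon>0$. The following holds for all large $R$. If a profile $\ell$ agrees with $\ell^0$ on $[0,R]$ and $(t,s)$ satisfies*
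$$s\ge P^0(t)+\varepsilon,\qquad s\ge\ell_*(t)+\varepsilon(1+|t|),\qquad s\ge\ell_r(t)+\varepsilon r^{-1/2}\ \text{ for all }r\ge R,$$
*then $Z(\Gamma;t,s)<\infty$ for the profile $\ell$.*

*Proof.* In this proof constants may depend on $\ell^0$ and $\varepsilon$, but not on $R$, $\ell$, $t$ or $s$. Put $x=s-\ell_*(t)\geq\varepsilon$. Then $1+|t|+|s|\le Cx$, so $K\le e^{Cx}$. By (4) and Lemma 4(3) applied to $\ell^0$, we have $Z(\Gamma_R;t,s)\le e^{Cx}$.

For $h\le R$ we have $\omega(h;t,s)\le e^{(C-2h)x}$. For $h\ge R$ we have $\omega(h;t,s)\le\omega(R;t,s)\,e^{-4\varepsilon(\sqrt h-\sqrt R)}$. So the product in Lemma 5, with $H=R$, is at most
$$C\sqrt R\,e^{(C-2R)x}\le C\sqrt R\,e^{(C-2R)\varepsilon}<1$$
once $R$ is large. ∎

## 5. Prescribing the set $\mathcal E$

**Proposition 8.** *Consider a family with $\mathcal L=[\alpha_0,3]\times[\beta_-,\beta_+]$ and $\beta_-<\beta_*<\beta_+$. Put $V(t)=\max(\beta_-t,\beta_+t)$, and assume that*
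$$P\ge\alpha_0+V\ \text{ for every profile},\qquad P^*\le1+V.\tag{7}$$
*Then for every $F_\sigma$ set $E$ there is a profile for which $\mathcal E=E$ and $\{P>P_\infty\}$ is the interior of $E$.*

*Proof.* For the constant profile we have $P_\infty=\ell_*$ and $\omega(h;t,\ell_*(t))=1$. So $P^*>\ell_*$ everywhere, by (B2) and Lemma 3. This settles the case $E=\mathbb R$, and we assume $E\ne\mathbb R$.

There are $\eta>0$ and $H_1\geq 1$ such that every profile equal to $\ell_*$ on $[0,H_1]$ satisfies
$$P(t)\ge\ell_*(t)+\eta(1+|t|)\qquad(t\in\mathbb R).\tag{8}$$
For large $|t|$ this follows from (7). On the remaining compact interval it follows from $P\ge P_{H_1}=P^*_{H_1}$, Lemma 4(1) and $P^*>\ell_*$.

**Step 1: encoding $E$ by intervals.** We choose compact intervals $I_k$ and bounded open intervals $J_k\supset I_k$, for $k\ge1$, with these properties:

- every $t\notin E$ lies in infinitely many $I_k$;
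- every $t\in E$ lies in only finitely many $J_k$;
- every $I_k$ meets $\mathbb R\setminus E$;
- the functions $e_k=(\beta_+-\beta_-)|J_k|\mathbf 1_{J_k}$ satisfy $\sum_ke_k\le1$.

To do this, write $\mathbb R\setminus E=\bigcap_{n\ge1}U_n$ with $U_n$ open and decreasing. Divide each component of $U_n$ into a bi-infinite sequence of adjacent compact intervals $I$ of length at most $2^{-n}/(9(\beta_+-\beta_-))$. Let $J$ be the interior of the union of $I$ and its two neighbours. Then $J\subset U_n$, and for each $n$ a point lies in at most three of the intervals $J$. Discard the pairs $(I,J)$ with $I\subset E$, and enumerate the rest over all $n$.

**Step 2: the induction.** We construct profiles $\ell^k$ and heights $H_k$ such that $\ell^k=\ell_*$ on $[0,H_1]\cup[H_k,\infty)$ and
$$P^k\le P^*+\sum_{j<k}(2^{-j}+e_j).\tag{9}$$
A superscript $k$ refers to the profile $\ell^k$. We start with $\ell^1\equiv\ell_*$.

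Suppose $\ell^k$ is given. By (7) and (9), $P^k-V$ is bounded. So $P^k$ is not affine, and its slopes lie in $[\beta_-,\beta_+]$. By (5) and (8), $P^k>\ell_*=P^k_\infty$, so equilibrium states exist for all $t$. By Lemma 2, $P^k$ is strictly convex.

Let $m_k$ be the secant line of $P^k$ through two points of $J_k\setminus I_k$, one on each side of $I_k$. By strict convexity there is $\eta_k$ with $0<\eta_k\le\min(\eta/2,1/k)$ such that
$$m_k\ge P^k+3\eta_k\ \text{ on }I_k,\qquad m_k\le P^k-2\eta_k\ \text{ outside }J_k.\tag{10}$$
The bound on the slopes gives $m_k\le P^k+e_k$ everywhere.

We check that $m_k\in\mathcal L$. Its slope lies in $[\beta_-,\beta_+]$. Its intercept is at least $\alpha_0$, because it meets the graph of $P^k\ge\alpha_0+V$. Its intercept is at most $P^k(0)+e_k(0)$, which is at most $3$ by (7) and (9).

By Lemmas 4 and 7, we can choose $R_k\ge\max(2H_k,k/\eta_k)$ such that:

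- **(a)** $P^k_{R_k}\ge P^k-\eta_k$ on $[-k,k]$;
- **(b)** $Z^k(\Gamma;t,P^k(t)+\eta_k)\le R_k$ for all $t\in I_k$;
- **(c)** Lemma 7 holds with $\ell^0=\ell^k$, $\varepsilon=\min(2^{-k},\eta)$ and $R=R_k$.

Define $\ell^{k+1}$ as follows. It equals $\ell^k$ on $[0,R_k]$. It then moves along the segment from $\ell_*$ to $m_k$, slowly enough to be a profile. It stays at $m_k$ up to a height $R_k'$ so large that
$$\frac1{R_k'}\int_0^{R_k'}\ell^{k+1}_r(t)\,dr\ge m_k(t)-\eta_k\qquad(t\in I_k).\tag{11}$$
It then returns slowly along the same segment, and equals $\ell_*$ from some height $H_{k+1}$ on.

By (8) and (c), Lemma 7 applies for every $t$ with $s=\max(P^k(t),m_k(t))+2^{-k}$. Thus $P^{k+1}\le P^k+e_k+2^{-k}$, which gives (9) for $k+1$.

Let $\ell$ be the limit profile. It agrees with $\ell^k$ on $[0,R_k]$. From now on, quantities without a superscript refer to $\ell$. By (4) and (a),
$$P^k-\eta_k\le P_{R_k}\le P^k\qquad\text{on }[-k,k].\tag{12}$$
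In particular, $P^k\to P$ pointwise.

**Step 3: if $t\notin E$, then $t\notin\mathcal E$.** Consider the infinitely many $k$ with $t\in I_k$. Apply Lemma 4(2) with $h=R_k'$. By (11), (10) and $R_k'\ge k/\eta_k$,
$$P(t)\ge m_k(t)-\eta_k-\frac{C(1+|t|)}{R_k'}\ge P^k(t)+\eta_k$$
for all large such $k$. By (4) and (b), $Z(\Gamma_{R_k};t,P(t))\le KR_k$ for these $k$, with $K$ independent of $k$. Proposition 6(1) gives $t\notin\mathcal E$.

**Step 4: if $t\in E$, then $t\in\mathcal E$.** Put $\Delta(r)=P_r(t)-\ell_r(t)$. For large $k$ we have $t\in[-k,k]\setminus J_k$. By (8) and Lemma 4(1), $P_r(t)\ge\ell_*(t)+\eta/2$ for large $r$. By (12) and (10), $P_r(t)\ge m_k(t)+\eta_k$ for $r\ge R_k$. So for large $k$,
$$\Delta\ge\eta/2\ \text{ on }[H_k,R_k],\qquad\Delta\ge\eta_k\ge1/R_k\ \text{ on }[R_k,R_{k+1}].$$

Fix a large $r_0$. Recall that $R_k\ge2H_k$. For large $k$ and $h\in[R_k,R_{k+1}]$ we get
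$$\int_{r_0}^h\Delta\ge\frac{\eta R_k}4+\frac{h-R_k}{R_k}\ge\sqrt{\eta h}-1.$$
Since $P_h\ge P_r$ for $r\le h$, it follows that $\omega(h;t,P_h(t))$ is at most a constant times $e^{-2\sqrt{\eta h}}$ for large $h$. Proposition 6(2) gives $t\in\mathcal E$.

**Step 5: strong positive recurrence.** The functions $P$ and $P_\infty$ are Lipschitz, so $\{P>P_\infty\}$ is an open subset of $E$.

Conversely, suppose $[t-d,t+d]\subset E$ with $d>0$. For large $k$, the interval $J_k$ contains neither of the points $t\pm d$, and it contains a point outside $E$. So it is disjoint from $[t-d,t+d]$.

Suppose that $\limsup_k m_k(t)\ge P(t)$. Pass to a subsequence along which $P^k(t)-m_k(t)\to0$ and all the $J_k$ lie on the same side of $t$, say the left. The convex function $P^k-m_k$ is then non-negative and increasing on $[t-d,t]$, so it tends to $0$ there. Hence $P$ is affine on $[t-d,t]\subset\mathcal E$. This contradicts Lemma 2 and (7).

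So by (5) and (8), $P_\infty(t)\le\max(\ell_*(t),\limsup_k m_k(t))<P(t)$. ∎

## 6. Proof of Theorem A

We first show that potentials of type II are geometric potentials in higher dimension.

**Lemma 9.** *Given $0<a<b$, there is $\delta>0$ with the following property. Let $(S,g)$ be a pinched finite-area surface with curvature $-\kappa_1\in[-b^2,-a^2]$. Let $q:S\to[a,b]$ be smooth, with $|\nabla q|,|\nabla^2q|\le\delta$ and $\nabla^3q$ bounded. Then for every $N\ge3$, the surface $S$ is totally geodesic in a geometrically finite pinched $N$-manifold with the same fundamental group and the same parabolic subgroups. Its non-wandering set is $T^1S$, and on this set*
$$F^{su}=-u[\kappa_1]-u[q^2]-(N-3).$$

*Proof.* On $S\times\mathbb R$ take the complete metric
$$\hat g=d\rho^2+e^{2\psi}g,\qquad\psi(x,\rho)=\log\cosh(q(x)\rho).$$
The level sets of $\rho$ are umbilic, with principal curvature $\psi_\rho=q\tanh(q\rho)$.

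Let $X_1,X_2$ be a $g$-orthonormal frame and put $e_i=e^{-\psi}X_i$. We compute the curvature operator in the basis $\partial_\rho\wedge e_1$, $\partial_\rho\wedge e_2$, $e_1\wedge e_2$ from the Riccati, Gauss and Codazzi equations. Its diagonal entries are
$$-q^2,\qquad-q^2,\qquad-\frac{\kappa_1}{\cosh^2(q\rho)}-q^2\tanh^2(q\rho)-e^{-2\psi}\Delta_g\psi .$$
Its off-diagonal entries are $0$ or $\pm e^{-\psi}X_i\psi_\rho$.

For $\delta\le1$, the quantities $|\Delta_g\psi|$ and $|X_i\psi_\rho|$ are at most a constant times $\delta(1+\rho^2)$. Also $e^{-\psi}\le2e^{-a|\rho|}$. So the curvature operator is within $O(\delta)$ of a diagonal matrix with entries in $[-b^2,-a^2]$, where the implied constant depends only on $a$ and $b$. For small $\delta$ the curvature is therefore negatively pinched.

Each derivative in a direction $e_i$ costs at most a polynomial in $|\rho|$ and brings a factor $e^{-\psi}$. So the first derivatives of the entries are bounded, and so are the connection coefficients of the frame. Hence the curvature has bounded derivative.

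The surface $\{\rho=0\}$ is the fixed set of an isometric reflection, so it is totally geodesic. Its lift is closed, convex and $\Gamma$-invariant. So the limit set is $\partial\widetilde S$ and the non-wandering set is $T^1S$. Every limit point is conical or bounded parabolic, because this is true in $\widetilde S$. Thus the manifold is geometrically finite.

Along a geodesic of $S$, the Jacobi equation splits into a tangential equation with curvature $-\kappa_1$ and a normal one with curvature $-q^2$. This gives the formula for $N=3$.

To raise the dimension by one, pass from $\hat g$ to $d\rho^2+\cosh^2(\rho)\,\hat g$. The new sectional curvatures are convex combinations of $-1$ and the old ones, and the derivative of the curvature stays bounded. The preceding two paragraphs apply again, and $F^{su}$ decreases by $1$ on $T^1S$. ∎

*Proof of Theorem A.* Each of (3) and (4) implies (2), and (2) implies (1) by Lemma 1.

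**(1)⇒(3).** Let $g_*$ be a finite-area hyperbolic metric on $S$. Its geodesic flow has entropy $1$. It has a transverse homoclinic orbit, hence a horseshoe, hence two disjoint compact invariant sets $\Lambda_\pm$ of positive entropy. Choose $\alpha_0\in(0,1/2)$ smaller than both entropies.

Take the core large enough that $\Lambda_\pm$ lie over its interior. Choose $\Phi$ with $|\Phi|\le1$ and $\Phi=\pm1$ on $\Lambda_\pm$. Use the family of type I with
$$\ell_*=(1/2,\,2),\qquad\mathcal L=[\alpha_0,3]\times[1,3].$$
For every profile we have $\beta_-=1\le F\le3=\beta_+$, and $F=\beta_\pm$ on $\Lambda_\pm$. So (7) holds, and Proposition 8 applies.

**(1)⇒(4).** Take a once-punctured hyperbolic surface of genus two. It contains two disjoint one-holed tori $Y_\pm$ with geodesic boundary. The geodesics that stay in $Y_\pm$ form compact invariant sets $\Lambda_\pm$ of positive entropy. Choose $\alpha_0\in(0,1/2)$ smaller than both entropies.

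Take a core containing $Y_\pm$ in its interior. Let $\varphi$ be a smooth function supported in that interior, with $|\varphi|\le1$ and $\varphi=\pm1$ on $Y_\pm$. For $0<\varepsilon\le1/2$, use the family of type II with
$$\ell_*=(1/2,\,-8),\qquad\mathcal L=[\alpha_0,3]\times[-8-\varepsilon,-8+\varepsilon],\qquad\kappa_2=(7-\varepsilon\varphi)^2\ \text{ on }S_0.$$
On $\mathcal L$ we have $3/2\le-\beta-2\alpha\le17/2$, so this is a valid family.

For every profile, $F=-8\pm\varepsilon=\beta_\pm$ on $\Lambda_\pm$. For the constant profile, $u[\kappa_1]=1$ and $|u[\kappa_2]-7|\le\varepsilon$, so $\beta_-\le F\le\beta_+$. Hence (7) holds.

For small $\varepsilon_0$, both $\kappa_1$ and $\kappa_2$ take values in $[\alpha_0^2,81]$. In the cusps, $\nabla^2r=-\lambda(g-dr^2)$. It follows that, when $\varepsilon$ and $\varepsilon_0$ are small, $q=\sqrt{\kappa_2}$ satisfies the hypotheses of Lemma 9 for every profile.

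Apply Proposition 8 and then Lemma 9. All invariant probability measures are carried by $T^1S$. Adding a constant to the potential changes neither $\mathcal E$ nor $P-P_\infty$. This proves (4), together with the statement about strong positive recurrence. ∎

*Proof of the Corollary.* By definition, each phase transition has a neighbourhood containing no other one.

Conversely, suppose all points of $D$ are isolated. Choose $\varepsilon_d>0$ so that the intervals $(d-2\varepsilon_d,d+2\varepsilon_d)$, $d\in D$, are disjoint. The set
$$E=\Big(\mathbb Q\cup\bigcup_d(d,d+\varepsilon_d)\Big)\setminus\bigcup_d(d-\varepsilon_d,d)$$
is the union of an open set and a countable set, so Theorem A applies to it. The maximal open intervals disjoint from $E$ are the intervals $(d-\varepsilon_d,d)$. Only their right endpoints are adjacent to an interval contained in $E$. So the set of phase transitions is $D$. ∎

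## 7. Proof of Theorem B

**Lemma 10.** *Fix a family, a non-empty countable set $\mathcal M\subset\mathcal L$, and $\varepsilon>0$. Put $Q=\sup_{m\in\mathcal M}m$. For all large $R$ there is a profile equal to $\ell_*$ on $[0,R]$ such that $P_\infty=Q$ and*
$$Q(t)\ge P^*(t)+\varepsilon(1+|t|)\quad\Longrightarrow\quad P(t)=Q(t)\ \text{ and }\ t\notin\mathcal E.$$

*Proof.* Choose a smooth path $m_r$ in the convex hull of $\mathcal M$, with derivatives of orders $1$ to $4$ bounded by $\varepsilon_0/2$. Arrange that for each $m\in\mathcal M$ it equals $m$ on intervals $[x,y]\subset[1,\infty)$ with $y/x$ arbitrarily large.

Choose a smooth function $\vartheta$ with $\vartheta=1$ on $[0,1]$, with $x^{-1/2}\le\vartheta(x)\le1$ for $x\ge1$, and with $\vartheta(x)=x^{-1/2}$ for $x\ge2$. For large $R$,
$$\ell_r=\vartheta(r/R)\,\ell_*+(1-\vartheta(r/R))\,m_r$$
is a profile. By (5), $P_\infty=Q$.

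Let $t$ satisfy the hypothesis. Since $P^*\ge\ell_*$, we have
$$Q(t)-\ell_r(t)\ge\varepsilon\,\vartheta(r/R)\ge\varepsilon r^{-1/2}\qquad(r\ge R).$$
Lemma 7, with $\ell^0\equiv\ell_*$ and $s=Q(t)$, gives $Z(\Gamma;t,Q(t))<\infty$. Since $P\ge P_\infty=Q$, we get $P(t)=Q(t)$. By (B1), $t\notin\mathcal E$. ∎

*Proof of Theorem B.* If $Q$ is affine, take constant curvature $-Q(0)^2$ and a constant potential. For the second assertion, apply Lemma 9 to this surface with $q$ constant.

Now suppose $Q$ is not affine. Let $\mathcal M$ contain one supporting line of $Q$ at each rational point, so that $Q=\sup_{m\in\mathcal M}m$. Let $4\alpha_*$ be the infimum of the intercepts of the supporting lines. Choose $\beta_*$ strictly between two slopes $\beta_1<\beta_2$ of $Q$. Let $\mathcal L$ be the closed convex hull of $\mathcal M\cup\{\ell_*\}$. It is compact, because the slopes are bounded and the intercepts are at most $Q(0)$.

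Give $S$ a finite-area metric of constant curvature $-4\alpha_*^2$, and use the family of type I with $\Phi=0$. Then
$$P^*(t)=2\alpha_*+\beta_*t,\qquad Q(t)\ge4\alpha_*+\max(\beta_1t,\beta_2t).$$
So for some $\varepsilon>0$ the hypothesis in Lemma 10 holds for every $t$, and we obtain $P=Q$.

For the geometric potential, first replace $Q(t)$ by $Q(t)-c_0t$, with $c_0$ so large that $-\beta-2\alpha\ge1$ on $\mathcal L$. Use the family of type II with $\kappa_2$ constant on the core and $\varepsilon_0$ small. The formula for $P^*$ is the same. Lemmas 10 and 9 give the result with $c=c_0+N-3$. ∎

## 8. Proof of Theorem C

### The upper bounds

We first note that *if $P_\infty$ is affine on an interval $J$, then $J\setminus\mathcal E$ is an interval, possibly empty.* Indeed, let $t_1<t_2$ lie in $J\setminus\mathcal E$. By (B2), $P=P_\infty$ at both points. Since $P$ is convex and $P\ge P_\infty$, it is affine on $[t_1,t_2]$. By Lemma 2, $(t_1,t_2)$ is disjoint from $\mathcal E$.

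So it suffices to count the affine pieces of $P_\infty$. If there are no cusps, then $\mathcal E=\mathbb R$ and there is nothing to prove.

Fix $\Pi_i$, and let $c$ be the geodesic ray from $o$ to its fixed point. For $p\in\Pi_i$, the points $o$ and $po$ lie on the same horosphere centred at $c(\infty)$. By thinness of the triangle $o,po,c(\infty)$, the midpoint of $[o,po]$ is at bounded distance from both $c(|p|/2)$ and $p\,c(|p|/2)$. By (B3),
$$F(p)=B(|p|/2)+O(1),\qquad\text{where } B(h)=\int_o^{c(h)}F+\int_{c(h)}^oF.$$

In each case below we will have
$$\#\{p\in\Pi_i:|p|\le2h\}\asymp e^{A(h)},$$
where $A'$ lies between two positive constants. The same estimate then holds for annuli of large fixed width. Hence the abscissa of convergence of $Z(\Pi_i;t,\cdot)$ is
$$\limsup_{h\to\infty}\frac{A(h)+tB(h)}{2h}.\tag{13}$$

*Proof of (2).* In constant curvature $-1$ we can take $A(h)=jh$, where $j\in\{1,\dots,n-1\}$ is the rank of the cusp. On each of the half-lines $t\ge0$ and $t\le0$, the function (13) is affine with intercept $j/2$. So on each half-line $P_\infty$ is a maximum of at most $n-1$ affine functions, one for each rank. ∎

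*Proof of (1).* Under either hypothesis, $\Pi_i$ acts cocompactly on the horospheres $\mathcal H_h$ centred at $c(\infty)$ and passing through $c(h)$. For such groups, Dal'Bo–Peigné–Picaud–Sambusetti [DPPS1] prove that
$$\#\{p\in\Pi_i:|p|\le2h\}\asymp1/\operatorname{vol}(\mathcal H_h/\Pi_i).$$

The flow toward $c(\infty)$ maps $x\in\mathcal H_0$ to a point $x_h\in\mathcal H_h$, with Jacobian $\exp\int_{x_h}^xF^{su}$. By (B3), this Jacobian is comparable to its value at $o$ for all $x$ in a relatively compact fundamental domain. So we can take $A(h)=-\int_{c(h)}^oF^{su}$.

Along $c$, put $U=U(c')$ and $W=U(-c')$. The operators $U$ and $-W$ solve the same matrix Riccati equation, so $(U+W)'=W^2-U^2$. Hence
$$(\log\det(U+W))'=\operatorname{tr}W-\operatorname{tr}U.$$
The function $\log\det(U+W)$ is bounded, so the two integrals defining $B$ differ by $O(1)$. Thus $B=-2A+O(1)$, and (13) becomes
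$$\limsup_{h\to\infty}\ \big(\tfrac12-t\big)\frac{A(h)}h.$$
Taking the maximum over the cusps shows that $P_\infty$ is affine on $(-\infty,\frac12]$ and on $[\frac12,\infty)$. ∎

### Four transitions

*Proof of (3).* We may assume that $\varepsilon$ is small. Put $a^2=1-\varepsilon$ and $b^2=1+\varepsilon$.

**The core.** Take a non-compact orientable finite-area hyperbolic surface with two disjoint simple closed geodesics $c_\pm$. Choose disjoint collars $|\rho|<2w$ about them, with metrics $d\rho^2+L_\pm^2\cosh^2(\rho)\,d\theta^2$. Let $\varphi$ be a smooth even function supported in $(-w,w)$, with $0\le\varphi\le1$ and $\varphi=1$ exactly at $0$.

Let $f_\pm$ be positive even solutions of $f''=(1\pm\varepsilon\varphi)f$. After scaling, $f_\pm=L_\pm\cosh(|\rho|+\rho_\pm)$ near $|\rho|=w$, where $\rho_\pm=O(\varepsilon)$. Replace the collar $|\rho|\le w+\rho_\pm$ by the annulus $|\rho|\le w$ with metric $d\rho^2+f_\pm^2d\theta^2$.

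The resulting metric $g_*$ has $a^2\le\kappa_1\le b^2$. The value $b^2$ is attained exactly on the central closed geodesic of the first annulus, which we again call $c_+$. Likewise $a^2$ is attained exactly on $c_-$.

Let $P^*$ be the pressure function of $F^{su}=-u$ for this metric, where $u=u[\kappa_1]$. The metric is $(1+O(\varepsilon))$-bi-Lipschitz to the hyperbolic one, so $P^*(0)=1+O(\varepsilon)>b/2$.

**The asymptotes of $P^*$.** We claim that
$$P^*(-n)-bn\to0\qquad\text{and}\qquad P^*(n)+an\to0\qquad(n\to\infty).\tag{14}$$
We have
$$P^*(-n)-bn=\sup_\mu\Big(h_\mu-n\int(b-u)\,d\mu\Big),$$
and this is non-negative because $u=b$ along $c_+$. Let $\mu_n$ attain the supremum up to $1/n$. Entropy is bounded, so $\int(b-u)\,d\mu_n\to0$. By the Riccati equation and invariance,
$$\int(b^2-\kappa_1)\,d\mu_n=\int(b^2-u^2)\,d\mu_n\to0.$$

Outside any neighbourhood of $c_+$, the function $b^2-\kappa_1$ is bounded below by a positive constant. So $(\mu_n)$ is tight, and its limit points are carried by the two orientations of $c_+$. By (B5), $h_{\mu_n}\to0$. This proves the first limit in (14). The second is proved in the same way, using $c_-$.

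**The cusps.** By (14), there are $t_-<0$ and $t_+>1/2$ with
$$P^*(t_-)<b\big(\tfrac12-t_-\big),\qquad P^*(t_+)<a\big(\tfrac12-t_+\big).$$
Choose $a<\lambda_-<1<\lambda_+<b$, with $\lambda_-$ close to $a$ and $\lambda_+$ close to $b$, so that
$$Q(t)=\max\big(\lambda_-(\tfrac12-t),\ \lambda_+(\tfrac12-t)\big)$$
exceeds $P^*$ at both $t_-$ and $t_+$.

Use the family of type III with $\mathcal L=\{\lambda(\frac12-t):\lambda_-\le\lambda\le\lambda_+\}$ and $\ell_*=\frac12-t$. For small $\varepsilon_0$, all its metrics have curvature in $[-b^2,-a^2]$. Lemma 10 gives a profile with $P_\infty=Q$ for which $\mathcal E$ is disjoint from neighbourhoods of $t_-$ and $t_+$.

Taking $R$ large in Lemma 10, we also have $P(0)\ge P^*_R(0)>b/2>Q(0)$. So $0$ is an interior point of $\mathcal E$, and there is a measure of maximal entropy. The orbits $c_\pm$ give $P(t)\ge\max(-at,-bt)$, which exceeds $Q(t)$ for large $|t|$. So $\mathcal E$ contains all $t$ with $|t|$ large.

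By part (1), $\mathbb R\setminus\mathcal E$ therefore consists of exactly two bounded non-degenerate intervals, separated by a neighbourhood of $0$. Their four endpoints are the phase transitions. ∎
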